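\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\newcommand{\hq}{\widehat{q}}
\newcommand{\hp}{\widehat{p}}
\newcommand{\hmu}{\widehat{\mu}}
\newcommand{\hF}{\widehat{F}}
\newcommand{\oC}{\overline{C}}
\newcommand{\oD}{\overline{D}}

\begin{document}

\title{Perturbed Markov Chains and Flows across Cuts}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Solan and Vieille proved that the stationary distribution of a finite
irreducible Markov chain changes little, in relative terms, if the frequent
transitions change little and the rare ones remain rare. We give a short
proof, based on the fact that the stationary flow out of a set equals the flow
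into it. For a chain with $n$ states, the proof reduces their constant, which
is superexponential in $n$, to $5(n-1)$. This is optimal up to a factor $5/2$.
\end{abstract}

\bigskip

Primary subject classification: 60J10

\section{Introduction}

This note deals with the stationary distribution $\mu$ of an irreducible
transition matrix $q$ on $n$ states. The question is how far $\mu$ can move
when $q$ is replaced by a nearby matrix $\hq$.

Schweitzer \cite{Sch68} and many later authors bounded the change by a norm of
$q-\hq$ times a condition number of $q$; see the survey \cite{ChoMey01}.
O'Cinneide \cite{Oci93} showed that no condition number is needed if every
entry of $q$ undergoes a small relative change. Thiede, Van Koten and Weare
\cite{TVW15} gave bounds, in terms of hitting probabilities, that also allow
the pattern of zeros to change.

Solan and Vieille \cite{SolVie03} require a small relative change only of those
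transitions that are frequent, in comparison with the smallest frequency at
which the chain leaves a set of states. The other transitions may be created or
deleted. Their main theorem asserts that $\hq$ is still irreducible, and that
all the ratios $\hmu_s/\mu_s$ are close to one. Their proof, the only one we
know of, writes $\mu$ and $\hmu$ as sums over the graphs of Freidlin and
Wentzell \cite{FreWen}. It shows by induction that graphs of nearly maximal
weight, under $q$ or under $\hq$, use only frequent transitions, and then
controls the contribution of the other graphs.

The proof given here has three features. First, it needs no formula for $\mu$.
Summing the hypothesis over the transitions that leave a set shows that the flow
out of that set is nearly unchanged. If the states are sorted by
$\hmu_s/\mu_s$, the balance of flows between the first $k$ states and the
others then forces the $k$th and $(k+1)$st ratios to be close. This is the
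whole argument.

Second, it gives the correct order of dependence on $n$. Third, it also yields
the results of \cite{SolVie03} on perturbations within a subset of states, and
on exit distributions and lengths of visits under a global perturbation.

The ingredients are known. The balance of flows is classical. Sorting states
by a density with respect to $\mu$ is familiar from conductance bounds on mixing
times, as in Lov\'asz and Simonovits \cite{LovSim90}. The closest argument we
know is that of Hendrickx and Tsitsiklis \cite[proof of Lemma 2]{HenTsi13} on
cut-balanced consensus systems. They bound sorted weights on the two sides of a
cut by the $k$th and $(k+1)$st weights, just as in (\ref{key}) below. Their
weights are prescribed, whereas ours are the unknown ratios $\hmu_s/\mu_s$.

Section \ref{secresults} states the results and gives an example. Sections
\ref{secprelim} and \ref{secmain} contain the complete proof of the main
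theorem. Section \ref{secvar}, on which that proof does not depend, treats the
two variations.

\section{Notations and results\label{secresults}}

The state space $S$ has $n\geq2$ elements. A \emph{cut} is a non-empty proper
subset $C$ of $S$, and $\oC=S\setminus C$. For a non-negative vector $x$ and a
transition matrix $p$ we write $x_C=\sum_{s\in C}x_s$, and we call
\[
F_{x,p}(C)=\sum_{s\in C}\sum_{t\notin C}x_s\,p(t|s)
\]
the \emph{flow} out of $C$.

\subsection{Main result}

Throughout, $q$ and $\hq$ are transition matrices on $S$, the matrix $q$ is
irreducible, and $\mu$ is its stationary distribution. Put
\[
F=F_{\mu,q},\qquad \hF=F_{\mu,\hq},\qquad
\zeta_q=\min_{C\text{ cut}}F(C),\qquad L=\sum_{k=1}^{n-1}\binom nk k^n .
\]
Both $F$ and $\hF$ are computed with the same vector $\mu$.

\begin{definition}[\cite{SolVie03}]\label{defclose}
For $\varepsilon,\beta>0$, the matrix $\hq$ is
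\emph{$(\varepsilon,\beta)$-close to $q$} if
$|\hq(t|s)-q(t|s)|\leq\beta q(t|s)$ for all $s,t\in S$ such that
$\mu_s\max\{q(t|s),\hq(t|s)\}\geq\varepsilon\zeta_q$.
\end{definition}

\begin{theorem}\label{thmmain}
Suppose that $0<\beta<2^{-n}$, that
$0<\varepsilon<\frac{\beta(1-\beta)}{Ln^4}$, and that $\hq$ is
$(\varepsilon,\beta)$-close to $q$. Then $\hq$ is irreducible, and its
stationary distribution $\hmu$ satisfies
\[
\left|1-\frac{\hmu_s}{\mu_s}\right|\leq5(n-1)\beta\leq18\beta L
\qquad\text{for all }s\in S.
\]
The same holds under the weaker condition
$0<\varepsilon\leq\frac{4\beta}{9n^2}$.
\end{theorem}

With the bound $18\beta L$, this is Theorem 2 of \cite{SolVie03}. The first term
of $L$ is $n$, so $L\geq n\geq2$. Hence $5(n-1)\leq18L$, and the last condition
on $\varepsilon$ is indeed the weaker one.

\subsection{An example and comparison with existing bounds}

The constant $18L$ is at least $18n(n-1)^n$. For three states it equals $486$,
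while $5(n-1)=10$. The next example shows that linear growth in $n$ cannot be
avoided.

Take $S=\{1,\dots,n\}$ and $\theta\in(0,1)$. For $s<n$ let
\[
q(s+1|s)=\tfrac{\theta}{4},\quad q(s|s+1)=\tfrac14,\qquad
\hq(s+1|s)=\tfrac{(1+\beta)\theta}{4},\quad \hq(s|s+1)=\tfrac{1-\beta}{4},
\]
and put the remaining mass on the diagonal. The diagonal entries of $q$ are at
least $1/2$ and change by at most $\beta/4$. Thus $\hq$ is
$(\varepsilon,\beta)$-close to $q$ for every $\varepsilon$. With
$\kappa=\frac{1+\beta}{1-\beta}$, detailed balance shows that $\mu_s$ is
proportional to $\theta^{s-1}$, and $\hmu_s$ to $(\kappa\theta)^{s-1}$.
Therefore
\[
\lim_{\theta\to0}\frac{\hmu_n}{\mu_n}=\kappa^{n-1}\geq1+2(n-1)\beta ,
\]
and $5(n-1)$ cannot be replaced by a number smaller than $2(n-1)$.

\subsection{The perturbation is confined to a subset of states}

Let $S_1\subseteq S$ have at least two elements, and let $\zeta_q^1$ be the
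minimum of $F(C)$ over the non-empty proper subsets $C$ of $S_1$. Closeness
\emph{on $S_1$} is defined as in Definition \ref{defclose}, with $\zeta_q^1$ in
place of $\zeta_q$. For $s\in B\subseteq S$ we write $\mu(s|B)=\mu_s/\mu_B$.

\begin{theorem}\label{thmsubset}
Let $0<\beta<2^{-n}$, $a>0$ and $0<\varepsilon\leq\frac{4a\beta}{9n^2}$.
Suppose that for all distinct $s,t\in S_1$ the $q$-chain started at $s$ reaches
$t$ before leaving $S_1$ with probability at least $a$. Suppose also that $\hq$
is $(\varepsilon,\beta)$-close to $q$ on $S_1$, and has the same rows as $q$
outside $S_1$. Then $S_1$ lies in a single recurrent class of $\hq$, and the
stationary distribution $\hmu$ of that class satisfies
\[
\left|1-\frac{\hmu(s|S_1)}{\mu(s|S_1)}\right|\leq5(n-1)\beta
\qquad\text{for all }s\in S_1 .
\]
\end{theorem}

Since $a\leq1$, this contains Theorem 4 of \cite{SolVie03}, where $\varepsilon$
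has to be smaller than $\frac12(a/L)^n\beta(1-\beta)/(Ln^4)$.

\subsection{Sensitivity of other quantities}

For a cut $C$, let $T_{\oC}\geq0$ be the first time at which the chain is in
$\oC$. Let $\mathbf{Q}_{s,q}(\cdot|C)$ be the law of the state at that time,
for the $q$-chain started at $s\in S$. The mean length of a visit to $C$ is
\[
K_C=\frac{1}{F(\oC)}\sum_{s\notin C}\sum_{t\in C}\mu_s\,q(t|s)\,
\mathbf{E}_{t,q}[T_{\oC}].
\]
The same quantity for $\hq$ and $\hmu$ is denoted by $\widehat K_C$.

\begin{theorem}\label{thmother}
Suppose that $0<\beta<2^{-n}$, that
$0<\varepsilon<\frac{\beta(1-\beta)}{Ln^4}$, and that $\hq$ is
$(\varepsilon,\beta)$-close to $q$. Then, for every cut $C$:
\begin{enumerate}
\item $\|\mathbf{Q}_{s,q}(\cdot|C)-\mathbf{Q}_{s,\hq}(\cdot|C)\|_1
\leq15(n-1)\beta$ for all $s\in C$;
\item $K_C/c\leq\widehat K_C\leq cK_C$, where
$c=\frac{1+5(n-1)\beta}{1-10\beta/9}<4$.
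\end{enumerate}
\end{theorem}

Theorem 5 of \cite{SolVie03} has $12\beta L$ in the first assertion and $2n^2$
in the second. It follows from the above, since $L\geq2^n-2\geq2(n-1)$.

\section{Preliminaries\label{secprelim}}

\subsection{Reminder}

A transition matrix is irreducible if and only if some transition of positive
probability leads out of each cut. It then has a unique stationary
distribution, whose entries are positive.

If $x$ is stationary for $p$, then for every cut $C$
\begin{equation}
F_{x,p}(C)=F_{x,p}(\oC),\label{balance}
\end{equation}
because both sides equal $x_C-\sum_{s,t\in C}x_s\,p(t|s)$.

\subsection{A basic property}

\begin{lemma}\label{lemcut}
Let $0<\delta<1$, and suppose that
\begin{equation}
|\hF(C)-F(C)|\leq\delta F(C)\qquad\text{for every cut }C.\label{cutclose}
\end{equation}
Then $\hq$ is irreducible, and the ratios $r_s=\hmu_s/\mu_s$ satisfy
\[
\frac{\min_s r_s}{\max_s r_s}\geq\left(\frac{1-\delta}{1+\delta}\right)^{n-1}.
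\]
\end{lemma}

\begin{proof}
For every cut, $\hF(C)\geq(1-\delta)F(C)>0$. So $\hq$ is irreducible.

Number the states so that $r_1\geq\dots\geq r_n>0$, and let
$C=\{1,\dots,k\}$ with $1\leq k<n$. We have $\hmu_s\geq r_k\mu_s$ on $C$ and
$\hmu_s\leq r_{k+1}\mu_s$ on $\oC$. By (\ref{balance}) for $\hq$,
\begin{equation}
r_k\hF(C)\leq F_{\hmu,\hq}(C)=F_{\hmu,\hq}(\oC)\leq r_{k+1}\hF(\oC).\label{key}
\end{equation}
By (\ref{cutclose}), $r_k(1-\delta)F(C)\leq r_{k+1}(1+\delta)F(\oC)$. By
(\ref{balance}) for $q$, $F(C)=F(\oC)$. Hence
$r_{k+1}/r_k\geq\frac{1-\delta}{1+\delta}$. Multiply over $k=1,\dots,n-1$.
\end{proof}

\section{Proof of the main result\label{secmain}}

We prove Theorem \ref{thmmain} under the weaker condition
$n^2\varepsilon/4\leq\beta/9$. For all $s,t\in S$,
\begin{equation}
|\mu_s\hq(t|s)-\mu_sq(t|s)|\leq\beta\mu_sq(t|s)+\varepsilon\zeta_q .\label{edge}
\end{equation}
Indeed, if $\mu_s\hq(t|s)$ and $\mu_sq(t|s)$ both lie in
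$[0,\varepsilon\zeta_q)$, the second term on the right suffices. Otherwise the
first one does, by Definition \ref{defclose}.

Let $C$ be a cut. Sum (\ref{edge}) over the at most $n^2/4$ pairs
$(s,t)\in C\times\oC$, and use $\zeta_q\leq F(C)$:
\[
|\hF(C)-F(C)|\leq\beta F(C)+\tfrac{n^2}{4}\varepsilon\zeta_q
\leq\tfrac{10}{9}\beta F(C).
\]
So Lemma \ref{lemcut} applies with $\delta=10\beta/9$, and $\hq$ is irreducible.

Put $b=(n-1)\beta$, so that $b\leq(n-1)2^{-n}\leq1/4$. By the lemma and
Bernoulli's inequality,
\begin{equation}
\frac{\min_s r_s}{\max_s r_s}\geq(1-2\delta)^{n-1}\geq1-\tfrac{20}{9}b
\geq\frac{1}{1+5b},\label{spread}
\end{equation}
where the last step holds because
$(1-\frac{20}{9}b)(1+5b)=1+\frac{25}{9}b(1-4b)$. Since $\mu$ and $\hmu$ both
have total mass one, $\min_s r_s\leq1\leq\max_s r_s$. Thus every $r_s$ lies
between $1/(1+5b)$ and $1+5b$, and $|1-r_s|\leq5b=5(n-1)\beta$.
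\ \rule{0.5em}{0.5em}

\section{Proof of the variations\label{secvar}}

We shall apply Lemma \ref{lemcut} to auxiliary chains, in the following form.
As before, $0<\beta<2^{-n}$, $\delta=10\beta/9$ and $b=(n-1)\beta$.

\begin{corollary}\label{corcut}
Let $p,\hp$ be transition matrices on $m$ states, $2\leq m\leq n$. Suppose that
$p$ is irreducible, that $x$ is a positive multiple of its stationary
distribution $\pi$, and that
$|F_{x,\hp}(D)-F_{x,p}(D)|\leq\delta F_{x,p}(D)$ for every cut $D$. Then $\hp$
is irreducible, and its stationary distribution satisfies
$|1-\widehat\pi(s|B)/\pi(s|B)|\leq5b$ for every set of states $B$ and every
$s\in B$.
\end{corollary}

\begin{proof}
The hypothesis is unaffected by scaling $x$, so Lemma \ref{lemcut} applies. As
$m\leq n$, (\ref{spread}) holds for $r_s=\widehat\pi_s/\pi_s$. The ratio to be
estimated is $r_s$ divided by $\widehat\pi_B/\pi_B$, and both numbers lie
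between $\min_t r_t$ and $\max_t r_t$.
\end{proof}

Two more standard facts are needed. First, an irreducible chain with stationary
distribution $\pi$, watched only when it is in a set $B$, is an irreducible
chain with stationary distribution $\pi(\cdot|B)$; see \cite{Mey89}. Second, for
a function $h$ on $S$ and $qh(s)=\sum_tq(t|s)h(t)$,
\begin{equation}
\sum_{s\in C}\mu_s\bigl(h(s)-qh(s)\bigr)
=\sum_{s\notin C,\,t\in C}\mu_sq(t|s)h(t)
-\sum_{s\in C,\,t\notin C}\mu_sq(t|s)h(t).\label{weighted}
\end{equation}
To check this, write
$\sum_{t\in C}\mu_th(t)=\sum_{s\in S,\,t\in C}\mu_sq(t|s)h(t)$ and cancel the
terms with $s,t\in C$.

\subsection{Proof of Theorem \ref{thmsubset}}

Let $H(\cdot|u)$ be the law of the first state in $S_1$, time $0$ included, of
the $q$-chain started at $u$. It depends only on the rows outside $S_1$, so it
is the same probability distribution under $\hq$. The two chains watched in
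$S_1$ have the transition matrices
\[
p(t|s)=\sum_{u\in S}q(u|s)H(t|u),\qquad \hp(t|s)=\sum_{u\in S}\hq(u|s)H(t|u).
\]
Let $x$ be the restriction of $\mu$ to $S_1$. Let $C$ be a non-empty proper
subset of $S_1$, and put $D=S_1\setminus C$. Multiply (\ref{edge}), which now
holds with $\zeta^1_q$, by $H(D|t)$, and sum over $s\in C$ and $t\in S$. As
$H(D|t)=0$ for $t\in C$, we get
\[
|F_{x,\hp}(C)-F_{x,p}(C)|\leq\beta F_{x,p}(C)+\tfrac{n^2}{4}\varepsilon\zeta_q^1
\leq\beta F_{x,p}(C)+\tfrac{\beta}{9}\,a\zeta_q^1 .
\]

We claim that $F_{x,p}(C)\geq a\zeta_q^1$. The function
$h(u)=\mathbf{Q}_{u,q}(D|C)$ is the indicator of $D$ outside $C$, and satisfies
$h=qh$ on $C$. Moreover $h\geq a$ on $C$, since a path that reaches a given
state of $D$ before leaving $S_1$ exits $C$ through $D$. By (\ref{weighted}) and
(\ref{balance}),
\[
F_{x,p}(C)\geq\sum_{s\in C,\,t\in D}\mu_sq(t|s)
=\sum_{s\notin C,\,t\in C}\mu_sq(t|s)h(t)\geq aF(\oC)=aF(C)\geq a\zeta_q^1 .
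\]

Thus Corollary \ref{corcut} applies. Since $\hp$ is irreducible, the states of
$S_1$ are recurrent and communicate under $\hq$. The stationary distributions of
$p$ and $\hp$ are $\mu(\cdot|S_1)$ and $\hmu(\cdot|S_1)$, and the bound follows.
\ \rule{0.5em}{0.5em}

\subsection{Proof of Theorem \ref{thmother}}

\emph{Exit distributions.} If $n=2$, then $\oC$ is a single state and there is
nothing to prove. Let $n\geq3$, so that $L\geq n(n-1)^n>9$ and
$n^4\varepsilon\leq\beta/9$.

Take a distribution $\lambda$ on $S$ whose entries are all at least $1/(2n)$.
Obtain $p$ and $\hp$ from $q$ and $\hq$ by replacing each row outside $C$ by
$\lambda$. Both are irreducible, because $q$ and $\hq$ are. The successive
visits of the $p$-chain to $\oC$, after the first, are independent with law
$Q_\lambda=\sum_{s\in S}\lambda_s\mathbf{Q}_{s,q}(\cdot|C)$. Hence $Q_\lambda$
is the stationary distribution of $p$ conditioned on $\oC$. The same is true of
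$\hp$ and the corresponding law $\widehat Q_\lambda$.

Let $x$ be the stationary vector of $p$ with $x_{\oC}=1$. We claim that
\begin{equation}
F_{x,p}(D)\geq\frac1{4n}\ \text{ for every cut }D,\qquad
\frac{x_s}{\mu_s}\leq\frac{n}{\zeta_q}\ \text{ for every }s\in C.\label{two}
\end{equation}
For the first inequality, (\ref{balance}) lets us assume that
$x_{D\cap\oC}\geq1/2$, and then
$F_{x,p}(D)\geq x_{D\cap\oC}\,\lambda_{\oD}\geq1/(4n)$. For the second, number
the states of $C$ as $1,\dots,m$ so that $u_s=x_s/\mu_s$ is non-increasing, and
put $u_{m+1}=0$. For $D=\{1,\dots,k\}$ with $1\leq k\leq m$, we have, as in
(\ref{key}),
\[
u_kF(D)\leq F_{x,p}(D)=F_{x,p}(\oD)\leq u_{k+1}F(\oD)+1,
\]
where the term $1$ bounds the flow coming from $\oC$. So
$u_k-u_{k+1}\leq1/\zeta_q$, and summing over $k$ proves (\ref{two}).

For $s\in C$, multiplying (\ref{edge}) by $x_s/\mu_s$ gives
\[
|x_s\hp(t|s)-x_sp(t|s)|\leq\beta x_sp(t|s)+n\varepsilon .
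\]
For $s\notin C$ the left side is zero. Summing across a cut $D$, and using
(\ref{two}),
\[
|F_{x,\hp}(D)-F_{x,p}(D)|\leq\beta F_{x,p}(D)+\tfrac{n^3}{4}\varepsilon
\leq(\beta+n^4\varepsilon)F_{x,p}(D)\leq\delta F_{x,p}(D).
\]
Corollary \ref{corcut} with $B=\oC$ yields
$\|Q_\lambda-\widehat Q_\lambda\|_1\leq5b$.

Finally, let $\lambda$ be uniform, and let $\lambda'$ be the average of
$\lambda$ and the unit mass at $s$. The estimate applies to both. Since
$\mathbf{Q}_{s,q}(\cdot|C)=2Q_{\lambda'}-Q_\lambda$, and likewise for $\hq$, the
two exit distributions differ by at most $15b$.

\medskip

\emph{Lengths of visits.} The function $h(s)=\mathbf{E}_{s,q}[T_{\oC}]$ vanishes
on $\oC$ and satisfies $h-qh=1$ on $C$. By (\ref{weighted}) and (\ref{balance}),
$K_C=\mu_C/F(C)$. In the same way $\widehat K_C=\hmu_C/F_{\hmu,\hq}(C)$. Let
$r_-$ and $r_+$ be the smallest and the largest of the ratios $\hmu_s/\mu_s$. By
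(\ref{cutclose}), which was verified in Section \ref{secmain},
\[
r_-\leq\frac{\hmu_C}{\mu_C}\leq r_+,\qquad
(1-\delta)r_-\leq\frac{F_{\hmu,\hq}(C)}{F(C)}\leq(1+\delta)r_+ .
\]
By (\ref{spread}), both $\widehat K_C/K_C$ and its inverse are at most
$(1+5b)/(1-\delta)=c$. As $b\leq1/4$ and $\delta\leq5/18$, we have $c<4$.
\ \rule{0.5em}{0.5em}

\end{document}
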